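\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cp}{\mathbin{\Box}}

\begin{document}
\title{Claw-free graphs satisfy Vizing's inequality with constant $9/11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vizing conjectured that $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$ for all graphs $G$ and $H$, where $\gamma$ is the domination number and $\cp$ is the Cartesian product. For claw-free $G$ and arbitrary $H$, Bre\v{s}ar and Henning proved the inequality up to a factor of $3/4$. We raise this factor to $9/11$. For regular claw-free graphs we prove the conjecture asymptotically: in degree $d$ the factor is at least $1-3/\sqrt{d+1}$, whatever $H$ is. We also obtain the exact inequality for every claw-free graph with an independent minimum dominating set whose private neighborhoods are not joined by edges.
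\end{abstract}

\maketitle

\section{Definitions and Notation}\label{sec1}

All graphs are finite, simple and undirected. We write $N(v)$ for the set of neighbors of a vertex $v$, and we put $N[v]=N(v)\cup\{v\}$ and $N[A]=\bigcup_{v\in A}N[v]$. A set $A$ \emph{dominates} a set $B$ when $B\subseteq N[A]$. The least size of a set dominating $V(G)$ is the \emph{domination number} $\gamma(G)$, and a dominating set of this size is a \emph{$\gamma$-set}. A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent neighbors. If $I$ is a dominating set and $g\in I$, then a \emph{private neighbor} of $g$ is a vertex outside $I$ whose only neighbor in $I$ is $g$.

For a positive integer $j$, a set of vertices is a \emph{$j$-limited packing} if it meets every closed neighborhood in at most $j$ vertices \cite{GGHR}. A $1$-limited packing is traditionally called a \emph{$2$-packing}; its vertices have pairwise disjoint closed neighborhoods. The largest size of a $2$-packing of $G$ is denoted by $\rho(G)$.

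The \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, and two vertices are adjacent when they are equal in one coordinate and adjacent in the other. The smallest nontrivial case is the prism $G\cp K_2$, for which $\gamma(G\cp K_2)\ge\gamma(G)$. Graphs attaining equality are called \emph{prism fixers} and were characterized by Hartnell and Rall \cite{HR}. Wash \cite{Wash} proved that only edgeless graphs keep this equality for every perfect matching between the two copies of $G$; the claw-free case had been settled in \cite{CGM}.

The prism inequality is the case $H=K_2$ of the conjecture of Vizing \cite{Vizing} that
\begin{equation}\label{viz}
\gamma(G\cp H)\ge\gamma(G)\gamma(H)
\end{equation}
for all $G$ and $H$. See \cite{survey} for its history. Clark and Suen \cite{CS} proved \eqref{viz} with the right side multiplied by $1/2$. Steiner \cite{Steiner} recently improved this factor to $(5+\sqrt{73})/24$, and Aliabadi and Krop \cite{AK} improved it to $2/3$. The case where $G$ is claw-free, which includes all line graphs, has received particular attention. There Krop \cite{Krop} obtained the factor $2/3$, and Bre\v{s}ar and Henning \cite{BH} obtained $3/4$. Krop, Patel and Porta \cite{KPP} proved \eqref{viz} for claw-free graphs with no induced $P_6$. Our main result is the following.

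\begin{theorem}\label{main}
If $G$ is claw-free and $H$ is any graph, then
\[
\gamma(G\cp H)\ge\gamma(G)\Bigl(\gamma(H)-\frac27\rho(H)\Bigr)
\qquad\text{and}\qquad
\gamma(G\cp H)\ge\frac9{11}\gamma(G)\gamma(H).
\]
\end{theorem}

We do not prove \eqref{viz} for all claw-free graphs. We do prove it exactly for one class of them and asymptotically for another.

\begin{theorem}\label{exact}
Let $G$ be a claw-free graph with an independent $\gamma$-set $I$ such that no edge joins private neighbors of two distinct vertices of $I$. Then $\gamma(G\cp H)\ge\gamma(G)\gamma(H)$ for every graph $H$.
\end{theorem}

\begin{theorem}\label{regular}
If $G$ is claw-free and $d$-regular, and $H$ is any graph, then
\[
\gamma(G\cp H)\ge\Bigl(1-\frac3{\sqrt{d+1}}\Bigr)\gamma(G)\gamma(H).
\]
\end{theorem}

The complete multipartite graphs $K_{2,\dots,2}$ are regular claw-free prism fixers of arbitrarily large degree. Hence the limiting constant $1$ in Theorem~\ref{regular} is best possible.

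The following notation is used in all of the proofs. Let $D$ be a $\gamma$-set of $G\cp H$. For $h\in V(H)$ put
\[
A_h=\{v\in V(G)\mid (v,h)\in D\},
\]
so that $|D|=\sum_h|A_h|$. A vertex of $V(G)\setminus N[A_h]$ is a \emph{hole} of $h$. In a prism, the holes of one copy of $G$ must be dominated from the other copy, and this is the starting point of \cite{HR,MX,Wash}. The same fact holds in any product.

\begin{observation}\label{hole}
If $v$ is a hole of $h$, then $v\in A_{h'}$ for some neighbor $h'$ of $h$. Consequently $\sum_{h'\in N[h]}|A_{h'}|\ge\gamma(G)$ for every $h\in V(H)$.
\end{observation}

\begin{proof}
No vertex of $D$ with second coordinate $h$ dominates $(v,h)$, so $D$ contains a vertex $(v,h')$ with $h'\in N(h)$. It follows that $\bigcup_{h'\in N[h]}A_{h'}$ dominates $G$.
\end{proof}

Section~\ref{sec2} lists the earlier results that we need. Section~\ref{sec3} proves Theorem~\ref{main}, and Theorem~\ref{exact} comes out of its first step. Section~\ref{sec4} derives Theorem~\ref{regular} from a bound that is valid for all graphs.

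\section{Known Results}\label{sec2}

We begin with two classical facts about domination.

\begin{theorem}\label{al}\cite{AL}
Every claw-free graph has an independent $\gamma$-set.
\end{theorem}

\begin{theorem}\label{ore}\cite{Ore}
A graph of order $n$ without isolated vertices has a dominating set of size at most $n/2$.
\end{theorem}

The next lemma is implicit in work of Bre\v{s}ar and was stated by Steiner. It is proved by choosing a maximal family of disjoint pairs in $S$, each of which is dominated by a single vertex. The unpaired vertices form a $2$-packing.

\begin{lemma}\label{pair}\cite{Bresar,Steiner}
Every set $S\subseteq V(H)$ is dominated by a set of at most $(|S|+\rho(H))/2$ vertices of $H$.
\end{lemma}

We also use the defect form of Hall's theorem.

\begin{theorem}\label{hall}\cite{Ore}
In a bipartite graph with parts $A$ and $M$, the number of vertices of $M$ missed by a maximum matching equals $\max_{X\subseteq M}\bigl(|X|-|N(X)|\bigr)$.
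\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec3}

In this section $G$ is claw-free, $I$ is an independent $\gamma$-set of $G$, and $k=|I|=\gamma(G)$. For $v\in V(G)$ let $L(v)=N[v]\cap I$. If $v\in I$, then $L(v)=\{v\}$. For every other vertex, $L(v)$ has one or two elements, because $I$ is an independent dominating set and $G$ is claw-free. Let $P_g$ be the set of private neighbors of $g\in I$, and let $P=\bigcup_{g\in I}P_g$. Define
\[
\delta=k\gamma(H)-|D|
\qquad\text{and}\qquad
p=\sum_{h\in V(H)}|A_h\cap P|.
\]

We bound $\delta$ in four ways. Each time we construct $k$ dominating sets of $H$, one for each vertex of $I$. The first two constructions lose only at private neighbors. The third gains at private neighbors but loses a multiple of $\rho(H)$, and the fourth gains a multiple of $\rho(H)$. A weighted sum of the four bounds cancels these terms.

The first construction labels the vertices of $D$ by vertices of $I$. Such labelings go back to Barcalkin and German \cite{BG}, and Krop \cite{Krop} applied them to claw-free graphs. Here we choose the labeling so that adjacent vertices of $H$ share as few labels as possible. Let $P^*\subseteq P$ consist of the private neighbors of a vertex of $I$ that are adjacent to a private neighbor of a different vertex of $I$.

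\begin{lemma}\label{first}
We have $\delta\le\sum_{h\in V(H)}|A_h\cap P^*|$. In particular, $\delta\le p$.
\end{lemma}

\begin{proof}
Consider the maps $f:D\to I$ with $f(v,h)\in L(v)$ for all $(v,h)\in D$, and put $F_h=\{f(v,h)\mid v\in A_h\}$. Choose $f$ so that
\[
\Phi=\sum_{hh'\in E(H)}|F_h\cap F_{h'}|
\]
is minimum and, subject to this, $\sum_h|F_h|$ is maximum. Let
\[
M_h=I\setminus\bigcup_{h'\in N(h)}F_{h'}.
\]
For each $g\in I$, the set $\{h\mid g\in F_h\cup M_h\}$ dominates $H$. Summing over $g$ and using $|F_h|\le|A_h|$, we get
\begin{equation}\label{missing}
k\gamma(H)\le|D|+\sum_{h\in V(H)}|M_h\setminus F_h|.
\end{equation}

Fix $h$, and form the bipartite graph whose parts are disjoint copies of $A_h$ and $M_h$, in which $v$ is joined to $g$ when $g\in L(v)$. For each $g\in F_h\cap M_h$ choose one $v\in A_h$ with $f(v,h)=g$. These pairs form a matching, and we claim that it is maximum.

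If it is not, then an augmenting path yields a matching that covers all the previously covered vertices, one further vertex $g^*\in M_h\setminus F_h$, and one further vertex of $A_h$. For each $v$ covered by the new matching, change $f(v,h)$ to the partner of $v$. The new label set $F_h'$ satisfies
\[
(F_h\cap M_h)\cup\{g^*\}\subseteq F_h'\subseteq F_h\cup\{g^*\}.
\]
The label $g^*$ occurs at no neighbor of $h$, so it adds nothing to $\Phi$. If $F_h'=F_h\cup\{g^*\}$, then $\Phi$ is unchanged and $\sum_h|F_h|$ increases. Otherwise a label outside $M_h$ has been lost. That label occurs at a neighbor of $h$, so $\Phi$ decreases. Both outcomes contradict the choice of $f$, and the claim follows.

By Theorem~\ref{hall}, there is a set $X\subseteq M_h$ such that
\[
|M_h\setminus F_h|=|X|-|A'|,
\qquad\text{where } A'=\{v\in A_h\mid L(v)\cap X\ne\emptyset\}.
\]
We show that $(I\setminus X)\cup A'\cup(A_h\cap P^*)$ dominates $G$. Let $w$ be a vertex not dominated by $(I\setminus X)\cup A'$. Then $L(w)\subseteq X$. If $w$ were a hole of $h$, then by Observation~\ref{hole} some neighbor of $h$ would carry a label from $L(w)\subseteq M_h$, which is impossible. Thus $w\in N[a]$ for some $a\in A_h\setminus A'$.

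The sets $L(a)$ and $L(w)$ are disjoint. Hence $a$ and $w$ are distinct adjacent vertices, and neither belongs to $I$. If $|L(a)|=2$, then $L(a)\cup\{w\}$ consists of three pairwise nonadjacent neighbors of $a$. So $|L(a)|=1$, and in the same way $|L(w)|=1$. Therefore $a\in P^*$, as required.

It follows that $k\le k-|X|+|A'|+|A_h\cap P^*|$, that is, $|M_h\setminus F_h|\le|A_h\cap P^*|$. Substituting in \eqref{missing} proves the lemma.
\end{proof}

The hypothesis of Theorem~\ref{exact} says that $P^*=\emptyset$. So Lemma~\ref{first} proves that theorem.

For the next two constructions, fix $g\in I$ and define
\[
C_g=\{h\mid g\in A_h\}
\qquad\text{and}\qquad
R_g=\{h\mid g\notin A_h,\ A_h\cap N(g)\ne\emptyset\}.
\]
If $h\notin C_g\cup R_g$, then $g$ is a hole of $h$. By Observation~\ref{hole},
\begin{equation}\label{center}
C_g\text{ dominates }V(H)\setminus R_g.
\end{equation}
We partition $R_g$ into three sets:
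\begin{align*}
J_g&=\{h\in R_g\mid h\text{ has no hole in }N(g)\},\\
B_g&=\{h\in R_g\mid h\text{ has a hole in }P_g\},\\
S_g&=R_g\setminus(J_g\cup B_g).
\end{align*}
Put $b=\sum_{g\in I}|B_g|$. The following property refines the exchange argument of Clark and Suen \cite{CS}, by giving half credit for certain neighborhoods that are only partly dominated.

\begin{property}\label{exchange}
We have $\sum_{g\in I}\bigl(|C_g|+|J_g|+\frac12|S_g|\bigr)\le|D|$.
\end{property}

\begin{proof}
Fix $h\in V(H)$, and let $I_1=\{g\in I\mid h\in C_g\cup J_g\}$ and $I_2=\{g\in I\mid h\in S_g\}$. It suffices to show that $|I_1|+\frac12|I_2|\le|A_h|$.

Let $X$ be the set of holes $v$ of $h$ with $L(v)\subseteq I_1\cup I_2$. If $g\in I_1$, then $h$ has no hole in $N[g]$. If $g\in I_2$, then $h$ has no hole in $P_g\cup\{g\}$. So every vertex of $X$ has exactly two neighbors in $I_2$.

Let $Y$ be a maximal independent subset of $X$. Each $g\in I_2$ has a neighbor $a\in A_h$, and $N[a]$ contains no hole of $h$. Since $G$ is claw-free, $g$ has at most one neighbor in $Y$. Thus $|Y|\le\frac12|I_2|$. As $Y$ dominates $X$, the set $A_h\cup Y\cup\bigl(I\setminus(I_1\cup I_2)\bigr)$ dominates $G$. Hence
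\[
k\le|A_h|+\tfrac12|I_2|+k-|I_1|-|I_2|,
\]
which is the desired inequality.
\end{proof}

\begin{lemma}\label{second}
We have $2\delta\le b$.
\end{lemma}

\begin{proof}
Fix $g\in I$. Every $h\in S_g\cup B_g$ has a hole in $N(g)$, so by Observation~\ref{hole} it has a neighbor in $C_g\cup R_g$. Consider the subgraph of $H$ induced by $S_g\cup B_g$. Its isolated vertices are dominated by $C_g\cup J_g$. By Theorem~\ref{ore}, its other vertices are dominated by a set of size at most $\frac12(|S_g|+|B_g|)$. Together with \eqref{center}, this gives
\[
\gamma(H)\le|C_g|+|J_g|+\tfrac12|S_g|+\tfrac12|B_g|.
\]
Summing over $g$ and applying Property~\ref{exchange}, we obtain $k\gamma(H)\le|D|+\frac12b$.
\end{proof}

Lemmas~\ref{first} and~\ref{second} show that $\delta$ can be large only if both $p$ and $b$ are large. The third construction profits from both.

\begin{lemma}\label{third}
We have $4\delta+p+b\le2k\rho(H)$.
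\end{lemma}

\begin{proof}
Fix $g\in I$ and a linear order on $V(H)$. Let $E_g=\{h\mid A_h\cap P_g\ne\emptyset\}$, which is a subset of $C_g\cup R_g$. By Observation~\ref{hole}, every $h\in B_g$ has a neighbor in $E_g$. Let $\varphi(h)$ be the least such neighbor. For $e\in E_g$ put
\[
t(e)=|\varphi^{-1}(e)|
\qquad\text{and}\qquad
W(e)=\{e\}\cup\varphi^{-1}(e).
\]
Then $e$ dominates $W(e)$, and $\sum_{e\in E_g}(t(e)-1)=|B_g|-|E_g|$.

Define an auxiliary graph on $E_g$ by joining distinct $e$ and $e'$ when $W(e)\cap W(e')\ne\emptyset$. This happens exactly when $\varphi(e)=e'$ or $\varphi(e')=e$. We claim that this graph is a forest. Since $\varphi$ is a function, a cycle could be written as $e_1,\dots,e_\ell$ with $\ell\ge3$ and $\varphi(e_i)=e_{i+1}$, where indices are taken modulo $\ell$. Now $e_i$ is a neighbor of $e_{i+1}$ in $E_g$, and $e_{i+2}\ne e_i$ is the least such neighbor. So $e_{i+2}<e_i$ for every $i$, which is impossible.

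The auxiliary graph is therefore bipartite, and one of its two color classes $Z$ satisfies
\[
\sum_{e\in Z}(t(e)-1)\ge\tfrac12\bigl(|B_g|-|E_g|\bigr).
\]
The sets $W(e)$ with $e\in Z$ are pairwise disjoint, so together they contain exactly $|Z\setminus C_g|+\sum_{e\in Z}t(e)$ vertices of $R_g$. By \eqref{center}, we can dominate $H$ by taking $C_g\cup Z$ and applying Lemma~\ref{pair} to the remaining vertices of $R_g$. Thus
\begin{align*}
2\gamma(H)&\le2|C_g|+2|Z\setminus C_g|+\Bigl(|R_g|-|Z\setminus C_g|-\sum_{e\in Z}t(e)\Bigr)+\rho(H)\\
&\le2|C_g|+|R_g|-\sum_{e\in Z}(t(e)-1)+\rho(H)\\
&\le2|C_g|+|R_g|-\tfrac12|B_g|+\tfrac12|E_g|+\rho(H).
\end{align*}

We now sum over $g\in I$. A vertex $(v,h)\in D$ accounts for at most $2$ in $\sum_g(2|C_g|+|R_g|)$, and for at most $1$ if $v\in P$. So this sum is at most $2|D|-p$. Also $\sum_g|E_g|\le p$. Hence
\[
2k\gamma(H)\le2|D|-\tfrac12p-\tfrac12b+k\rho(H),
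\]
and the lemma follows.
\end{proof}

The last of the four bounds is a consequence of an inequality of Hou and Lu \cite{HL}, which Steiner \cite{Steiner} also used to treat graphs with large $2$-packings. We include a direct proof.

\begin{lemma}\label{fourth}
We have $2\delta\le k\bigl(\gamma(H)-\rho(H)\bigr)$.
\end{lemma}

\begin{proof}
Let $Q$ be a $2$-packing of $H$ of size $\rho(H)$. For $q\in Q$, let $Y_q$ be a maximal independent set of holes of $q$. For each $v\in Y_q$, use Observation~\ref{hole} to choose $q_v\in N(q)$ with $(v,q_v)\in D$. Put
\[
D_q=(A_q\times\{q\})\cup\{(v,q_v)\mid v\in Y_q\}.
\]
Since $A_q\cup Y_q$ dominates $G$, we have $|D_q|\ge k$. The sets $D_q$ are pairwise disjoint because $Q$ is a $2$-packing. So $D'=D\setminus\bigcup_{q\in Q}D_q$ has at most $|D|-k\rho(H)$ elements.

Fix $g\in I$. For $q\in Q$, let $q^*=q_g$ if $g\in Y_q$, and let $q^*=q$ otherwise. We claim that $h\in N[q^*]$ whenever $(g,h)$ is dominated by a vertex $(v,h')\in D_q$.

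\begin{enumerate}
\item[Case 1] Let $g\in Y_q$. The set $A_q$ misses $N[g]$, and $Y_q$ is independent. As $v\in N[g]$, this forces $(v,h')=(g,q_g)$. Hence $h\in N[q_g]$.
\item[Case 2] Let $g\notin Y_q$. If $v=g$, then $h'=q$. If $v\ne g$, then $h=h'$. Either way $h\in N[q]$.
\end{enumerate}

By the claim, $H$ is dominated by the vertices $q^*$ together with the second coordinates of the vertices in $D'\cap(N[g]\times V(H))$. Therefore
\[
\gamma(H)-\rho(H)\le|D'\cap(N[g]\times V(H))|.
\]
Each vertex of $G$ lies in $N[g]$ for at most two $g\in I$. Summing over $g$ gives
\[
k\gamma(H)-k\rho(H)\le2|D'|\le2|D|-2k\rho(H),
\]
which rearranges to the stated bound.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Lemmas~\ref{first}, \ref{second} and~\ref{third} give
\[
7\delta\le4\delta+p+b\le2k\rho(H),
\]
and this is the first inequality of the theorem. Adding twice the inequality of Lemma~\ref{fourth} gives $11\delta\le2k\gamma(H)$, which is the second.

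\section{Proof of Theorem \ref{regular}}\label{sec4}

If $T$ is a $j$-limited packing of $G$, then the fractional domination bound of Fisher \cite{Fisher} gives $\gamma(G\cp H)\ge(|T|/j)\gamma(H)$. We show that for large $j$ this bound can be nearly doubled, up to the value in \eqref{viz}. Here $G$ need not be claw-free.

\begin{theorem}\label{limited}
Let $G$ and $H$ be graphs, and let $T$ be a nonempty $j$-limited packing of $G$. Then
\[
\gamma(G\cp H)\ge\Bigl(1-\frac3{\sqrt j}\Bigr)\min\Bigl\{\gamma(G),\frac{2|T|}j\Bigr\}\,\gamma(H).
\]
\end{theorem}

\begin{proof}
We may assume that $j>9$. Let $m=\min\{\gamma(G),2|T|/j\}$, and for $h\in V(H)$ let $u_h=|N[A_h]\cap T|/|T|$. Each vertex dominates at most $j$ vertices of $T$, so
\begin{equation}\label{size}
|A_h|\ge\frac{u_h|T|}j\ge\frac{mu_h}2.
\end{equation}

Put $s=\lceil\sqrt{j/2}\,\rceil$, and choose $v_1,\dots,v_s\in T$ independently and uniformly at random. Let $Z$ be the set of $h\in V(H)$ for which $A_h$ contains some $v_i$. Let $U$ be the set of $h\in V(H)$ for which $A_h$ dominates every $v_i$. By Observation~\ref{hole}, $Z$ dominates $V(H)\setminus U$.

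Let $U_0$ be the set of isolated vertices of the subgraph of $H$ induced by $U$. By Theorem~\ref{ore}, at most $\frac12|U\setminus U_0|$ vertices are needed to dominate $U\setminus U_0$. Inside $U_0$, choose a maximal family of disjoint pairs such that the two vertices of each pair have a common neighbor in $H$. The set $Q$ of unpaired vertices of $U_0$ is a $2$-packing, and
\[
\gamma(H)\le|Z|+\tfrac12|U\setminus Q|+|Q|.
\]
The sets $N[q]$ with $q\in Q$ are pairwise disjoint, and they miss $U\setminus Q$ because $Q\subseteq U_0$. So Observation~\ref{hole} and \eqref{size} give
\[
|D|\ge m|Q|+\frac m2\sum_{h\in U\setminus Q}u_h.
\]
Combining the last two inequalities, we find that
\begin{equation}\label{random}
\gamma(H)\le\frac{|D|}m+|Z|+\frac12\sum_{h\in U}(1-u_h).
\end{equation}

We now take expectations. The expected size of $Z$ is at most $s|D|/|T|\le2s|D|/(jm)$. A vertex $h$ belongs to $U$ with probability $u_h^s$. Moreover $su^{s-1}(1-u)\le1$ for $0\le u\le1$, since the left side is a binomial probability. By \eqref{size}, the last term of \eqref{random} has expectation
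\[
\frac12\sum_{h\in V(H)}u_h^s(1-u_h)\le\frac1{2s}\sum_{h\in V(H)}u_h\le\frac{|D|}{sm}.
\]
Hence
\[
m\gamma(H)\le\Bigl(1+\frac{2s}j+\frac1s\Bigr)|D|\le\Bigl(1+\frac3{\sqrt j}+\frac2j\Bigr)|D|.
\]
The theorem follows, because $(1-3/\sqrt j\,)(1+3/\sqrt j+2/j)\le1$.
\end{proof}

Finally, let $G$ be a claw-free $d$-regular graph of order $n$, and let $I$ be an independent $\gamma$-set of $G$. Every vertex lies in $N[g]$ for at most two $g\in I$, so $(d+1)\gamma(G)\le2n$. The set $T=V(G)$ is a $(d+1)$-limited packing, and for this choice the minimum in Theorem~\ref{limited} equals $\gamma(G)$. This proves Theorem~\ref{regular}. The same conclusion holds for every $d$-regular graph of order $n$ whose domination number is at most $2n/(d+1)$.

\end{document}
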